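# Complete Characterization for Identification in Linear Summary Causal Graphs with Hidden Confounding

Claude

*Autonomous unpublished manuscript*

## Abstract

A summary causal graph records which time series influence each other and which may share hidden causes, but it omits the lags. We determine which effects can be identified from such a graph, with arbitrary cycles and confounding edges, in linear models with finitely many unknown lags and generic serially correlated noise. The noise may be Gaussian. The models that fit the observed autocovariances are described by linear equations, and identifiability of an intervention reduces to a condition on vertex-disjoint paths that can be checked in quadratic time. The condition is sufficient at every horizon and necessary once the horizon reaches the number of series, whereas the problem at horizon zero is coNP-hard. When a bound on the lags is known, noise of finite order suffices, and we determine the required order up to a constant factor.

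## 1 Introduction

People who operate a dynamic system can often say which quantities act on which, and which may have a hidden common cause, without knowing the delays. A summary causal graph (SCG) holds exactly this knowledge. The identifiability problem asks whether the SCG and observational data determine the effect of an intervention.

Yvernes et al. (2025) solved this problem for adjustment formulas in the absence of hidden confounding, and left identification by other means open. Assaad (2024) asks for a complete result that covers both hidden confounding and cycles. Assuming linearity does not obviously help: even for static linear Gaussian models with hidden confounding, the known graphical criteria are incomplete (Foygel et al., 2012; Hollering et al., 2026).

We show that time makes the linear problem tractable. If two series have no hidden common cause, their noises are uncorrelated at every lag. For generic serially correlated noise, these infinitely many quadratic constraints split into linear ones. This leads to the following results.

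- We describe all models that fit both the SCG and the observed autocovariances (Theorem 1).
- We give necessary and sufficient graphical conditions for identifying the effects of multiple interventions, whether sustained over a window or applied at one instant (Theorem 2). The SCG is arbitrary, and no restriction is placed on the identifying formula.
- We decide these conditions in quadratic time (Theorem 3), and show that the problem becomes coNP-hard at horizon zero (Proposition 2).
- For bounded lags, we extend the results to finite-order noise, with an order that is optimal up to a constant factor (Theorem 4). We also give a $\sqrt n$-consistent estimator (Proposition 3).

Linearity and genericity are part of these statements. We do not settle the nonparametric problem.

Section 2 reviews earlier work and Section 3 sets up the problem. Section 4 treats unknown lags and Section 5 bounded lags. Full proofs are in the Supplementary Material.

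**Running Example.** A server has workload $W$, fan speed $F$, coolant flow $C$ and heat $H$. Each series has a self-loop, and the other directed edges are
$$W\to F,\quad F\to C,\quad W\to H,\quad F\to H,\quad C\to H,\quad H\to W.$$
Every pair except $\{W,H\}$ may have hidden common causes. We want to predict $H_t$ when, over a window ending at $t$, we set both $F$ and $C$ (Scenario 1) or only $F$ (Scenario 2). Both treatments are confounded with $H$, and $W$ is both a cause and an effect of $H$.

## 2 State of the Art

For SCGs without hidden confounding, Assaad et al. (2024) gave sufficient conditions for adjustment, and Yvernes et al. (2025) gave necessary and sufficient ones. Ferreira and Assaad (2024) characterized identifiable direct effects in linear models. With hidden confounding, Assaad (2024) gave a sufficient front-door criterion.

For linear time series with hidden confounding, Reiter et al. (2024) carried a half-trek criterion over to acyclic SCGs. Thams et al. (2024) used lags of one series as several instruments, and Reiter (2026) extended instrumental methods to incompletely sampled series. Hochsprung et al. (2025) exploited the autocorrelation of hidden series when the full time graph is known. These criteria are sufficient conditions. Exclusion restrictions with unknown lags and serially correlated errors go back to Hatanaka (1975). Independent colored sources can be separated using second moments (Belouchrani et al., 1997; Hua and Tugnait, 2000), which is the unconfounded form of the idea used here.

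The closest work is that of Tramontano et al. (2024). They characterize identifiable direct effects in static, acyclic, non-Gaussian models, and obtain partial results for cycles. The sets $R_i$ below, the use of flows from these sets, and the construction of equivalent noises come from their paper. Our Corollary 1 is the time series counterpart of their criterion. The first step of our Lemma 1 is the argument behind the symmetry groups of Gaussian graphical models (Draisma et al., 2013).

The new points are as follows. Serial correlation can replace non-Gaussianity under an arbitrary confounding pattern. The order of time removes the permutation ambiguity that cycles create in static models (see Boushehrian et al., 2026). Total effects then admit a complete criterion, including cases where the direct effects composing them are not identifiable. To our knowledge, this is the first complete criterion for SCGs with both feedback and hidden confounding.

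## 3 Context

### 3.1 Notations and Elementary Notions

An SCG $\mathcal G^s$ has vertex set $V=\{1,\dots,p\}$. Its directed edges may form cycles and self-loops. Its bidirected edges join distinct series that may have hidden common causes. Its size $|\mathcal G^s|$ counts vertices and edges.

We write $\mathrm{Pa}(i)$ for the parents of $i$ other than $i$, and $\mathrm{Anc}(i)$ for its ancestors including $i$. The set $N(i)$ consists of $i$ and its neighbors along bidirected edges, and $N(I)=\bigcup_{i\in I}N(i)$. For $I,J\subseteq V$, let $\mathrm{flow}(I,J)$ be the largest number of vertex-disjoint directed paths from $I$ to $J$. A single vertex counts as a path.

Ranks and spans are taken over the field $\mathbb R(z)$ of rational functions. For a matrix $M(z)$, we write $M_{I,J}$ for a submatrix and put $M^*(z)=M(1/z)^\top$. The coefficient of $z^h$ in the expansion of $M$ at $0$ is $M^{[h]}$.

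### 3.2 Causal Graphs in Time Series

We consider centered stationary processes satisfying
$$X^i_t=\sum_{j\in V}\sum_{\ell\ge0}\lambda_{ij\ell}\,X^j_{t-\ell}+\varepsilon^i_t,$$
with finitely many nonzero coefficients. The full time causal graph (FTCG) has an edge $X^j_{t-\ell}\to X^i_t$ whenever $\lambda_{ij\ell}\ne0$. It is a *candidate* for $\mathcal G^s$ if it is acyclic and forgetting the lags gives the directed edges of $\mathcal G^s$.

Put $A_{ij}(z)=\delta_{ij}-\sum_\ell\lambda_{ij\ell}z^\ell$ and $T=A^{-1}$, and let $a_i$ be row $i$ of $A$.

**Definition 1 (Compatible model).** The pair $(A,\varepsilon)$ is *compatible* with $\mathcal G^s$ if the following hold.

- (M1) Its FTCG is a candidate for $\mathcal G^s$.
- (M2) $\det A(z)\neq0$ for $|z|\le1$.
- (M3) If $\mathrm{Pa}(i)\neq\emptyset$, the entries of $a_i$ have no common root.
- (M4) The noise is stationary, with absolutely summable autocovariances and a positive definite spectral density $\Omega(z)=\sum_h\mathbb E[\varepsilon_t\varepsilon_{t-h}^\top]z^h$ on $|z|=1$. The processes $\varepsilon^I$ and $\varepsilon^J$ are independent whenever $J\cap N(I)=\emptyset$.

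Condition (M2) is stability. Condition (M3) forbids multiplying a whole equation by a lag polynomial, and it holds for almost all coefficients. The spectral density of $X$ is $\Phi=T\Omega T^*$.

By (M1), $A(0)$ is unitriangular in some ordering of $V$. Hence all its principal minors equal $1$, and so do those of $T(0)$.

Our genericity condition on the noise is the following.

**Assumption 1 (Rich noise).** The functions $\Omega_{kl}$, indexed by the ordered pairs with $l\in N(k)$, are linearly independent over $\mathbb R(z)$.

Let $d$ be the number of these pairs. Let $\mathcal W$ be the Banach space of matrix functions $\Omega=\Omega^*$ with real, absolutely summable coefficients and $\Omega_{kl}=0$ for $l\notin N(k)$.

**Proposition 1.** *There is a positive definite rich $\Omega^\circ\in\mathcal W$ such that, for every $\Omega\in\mathcal W$, the matrix $\Omega+c\,\Omega^\circ$ is rich for all but at most $d$ real numbers $c$. The non-rich elements form a meagre set, which is also null in the sense of prevalence (Hunt et al., 1992).*

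White noise and other noises of finite order are not rich when $p\ge2$. Section 5 treats finite-order noise.

### 3.3 Problem Setup

Fix an outcome series $y$, treated series $Q\subseteq\mathrm{Anc}(y)\setminus\{y\}$, and a horizon $\gamma\ge0$. We study two queries:
$$\text{sustained: } P\big(X^y_t\mid \mathrm{do}(X^Q_{t-\gamma},\dots,X^Q_t)\big),\qquad \text{pulse: } P\big(X^y_t\mid \mathrm{do}(X^Q_{t-\gamma})\big).$$

Let $X_{\mathrm{int}}$ be the vector of intervened variables. Setting it to $\xi$ changes the outcome to $X^y_t+\theta\cdot(\xi-X_{\mathrm{int}})$. Each entry of $\theta$ sums the weights of the directed paths from one intervened variable to $X^y_t$ that avoid the others. Given the observed law, knowing the interventional law is therefore equivalent to knowing $\theta$.

Let $S$ be the set of series that reach $y$ by a directed path avoiding $Q$, including $y$ itself. Then
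$$\theta_{\mathrm{sus}}=\big(E^{[h]}_{y,Q}\big)_{0\le h\le\gamma}\ \text{ with }\ E=-A_{S,S}^{-1}A_{S,Q},\qquad \theta_{\mathrm{pul}}=T^{[\gamma]}_{y,Q}\big(T^{[0]}_{Q,Q}\big)^{-1}.\tag{1}$$

**Definition 2 (Identifiability).** An effect is *identifiable in $\mathcal G^s$* if the following holds for every candidate FTCG, Lebesgue-almost all of its coefficients satisfying (M1)–(M3), and every rich noise: all compatible models with the same autocovariances have the same effect.

The competing models may have any candidate FTCG and any noise, rich or not.

**Problem 1.** Decide from $\mathcal G^s$ alone whether a sustained or pulse effect is identifiable.

## 4 Identifiability with Unknown Lags

### 4.1 Necessary and Sufficient Condition Based on Disjoint Paths

**Definition 3.** For a series $i$, let
$$R_i=N\big(V\setminus N(i)\big),\qquad D_i=V\setminus R_i=\{k: N(k)\subseteq N(i)\}.$$

Thus $k\in R_i$ when the noise of $k$ may be correlated with the noise of some series that is unconfounded with $i$. Note that $i\in D_i$.

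**Theorem 1.** *Let $(A,\varepsilon)$ be a compatible model with rich noise, and let $A'$ satisfy (M1)–(M3). The following are equivalent.*

1. *Some compatible model with matrix $A'$ has the same autocovariances as $X$.*
2. *$a'_i\,T_{V,R_i}=0$ for every $i\in V$.*
3. *Some compatible model with matrix $A'$ generates the same process $X$.*

*The implication from 2 to 3 holds for every noise.*

*Proof sketch.* The noise of a competing model has spectral density $B\Omega B^*$, where $B=A'T$ is rational. By richness, every term in each entry required to vanish is itself zero. So, up to a symmetry of the bidirected graph, row $i$ of $B$ is supported on $D_i$. Since the instantaneous effects of both models are acyclic, this symmetry fixes every $D_i$. ∎

Condition 2 is linear in $A'$ and treats each equation separately. The equivalence with 3 shows that the full law of $X$ contains no further information on $A$.

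Say that $Q$ is *covered at $i$* if
$$\mathrm{flow}\big(R_i\cup Q,\mathrm{Pa}(i)\big)=\mathrm{flow}\big(R_i,\mathrm{Pa}(i)\big).$$
By Menger's theorem, this means that some smallest vertex set separating $R_i$ from $\mathrm{Pa}(i)$ also separates $Q$ from $\mathrm{Pa}(i)$. Put $\gamma_0=1$ if self-loops are the only directed cycles of $\mathcal G^s$, and $\gamma_0=p$ otherwise.

**Theorem 2.** *Let $\mathcal G^s$ be any SCG and let $\gamma\ge\gamma_0$.*

*(a) The sustained effect is identifiable if and only if $Q$ is covered at every $i\in S$.*

*(b) The pulse effect is identifiable if and only if $Q$ is covered at every $i\in\mathrm{Anc}(y)$, and every $x\in Q$ with a self-loop satisfies $\mathrm{flow}(R_x,\mathrm{Pa}(x))=|\mathrm{Pa}(x)|\ge1$.*

*Both conditions are sufficient for every $\gamma\ge0$. When a condition fails and $\gamma\ge\gamma_0$, there is a candidate FTCG such that, for almost all coefficients and every noise, another compatible model generates the same process and has a different effect.*

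The extra requirement in (b) separates the effect of $x$ on its own future from the persistence of its noise.

**Corollary 1.** *For $j\in\mathrm{Pa}(i)$, the direct effect $-A_{ij}/A_{ii}$ is identifiable if and only if*
$$\mathrm{flow}\big(R_i,\mathrm{Pa}(i)\setminus\{j\}\big)<\mathrm{flow}\big(R_i,\mathrm{Pa}(i)\big).$$

If $i$ satisfies the half-trek criterion of Foygel et al. (2012), the right sides of its half-treks are disjoint paths from $R_i$ onto $\mathrm{Pa}(i)$. Every set $Q$ is then covered at $i$.

Our condition holds far more widely. If no set $N(k)$ is contained in another, then $R_i=V\setminus\{i\}$ for all $i$. In that case all direct and sustained effects are identifiable, whatever the directed edges are.

**Running Example.** We have $R_H=\{W,F,C\}=\mathrm{Pa}(H)$, $R_W\supseteq\{H\}=\mathrm{Pa}(W)$ and $R_F=R_C=\emptyset$. In Scenario 1, $S=\{H,W\}$, and the effect is identifiable at every horizon. The half-trek criterion would need three series unconfounded with $H$, and there is only one. In Scenario 2, $C\in S$ and $\{F\}$ is not covered at $C$, so the effect is not identifiable for $\gamma\ge4$.

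### 4.2 An Efficient Way to Decide on Identifiability

Let $\mathrm{cl}(i)$ be the set of series $x$ such that $\{x\}$ is covered at $i$.

**Algorithm 1.** For each $i\in V$:

1. Split each vertex into an entry copy and an exit copy, joined by an arc of capacity one. Let each directed edge run from the exit copy of its tail to the entry copy of its head.
2. Join a source to the entry copies of $R_i$, join the exit copies of $\mathrm{Pa}(i)$ to a sink, and compute a maximum flow.
3. Return the flow value and the set of series whose entry copy cannot reach the sink in the residual network.

**Theorem 3.** *Algorithm 1 computes all the sets $\mathrm{cl}(i)$ in time $O(|\mathcal G^s|^2)$. A set $Q$ is covered at $i$ if and only if $Q\subseteq\mathrm{cl}(i)$. Each query of Theorem 2 is then decided in time $O(|\mathcal G^s|+p|Q|)$.*

Unless P = NP, no efficiently checkable criterion covers all horizons.

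**Proposition 2.** *At $\gamma=0$, deciding identifiability in an SCG is coNP-hard, even when $|Q|=1$.*

## 5 With Bounded Lags

**Assumption 2 (Bounded lags).** The true model and all competing models have lags at most a known integer $L$.

Competing noises remain unrestricted. Let $\Delta=\max_i|\mathrm{Pa}(i)|$.

### 5.1 Identifiability

Let $\mathcal W_q\subset\mathcal W$ be the finite-dimensional subspace in which only the powers $z^{-q},\dots,z^q$ occur. Its positive definite elements are spectral densities of moving averages of order $q$.

**Theorem 4.** *Suppose Assumption 2 holds.*

*(a) Let $q\ge2(\Delta+1)(L+1)$. For every $A$ and almost every positive definite $\Omega\in\mathcal W_q$, Theorem 1 holds without Assumption 1. With such noise in place of rich noise, the conditions of Theorem 2 remain sufficient. They remain necessary when $\gamma\ge\gamma_0$ and $L>\gamma+p$.*

*(b) Let $2q+1<(\Delta-1)(L+1)$. There is an SCG of maximal in-degree $\Delta$, with a query satisfying the condition of Theorem 2(a), such that no Gaussian model with $\Omega\in\mathcal W_q$ determines the sustained effect at any horizon $\gamma\ge L$.*

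For $\Delta\ge2$, the order of noise needed is thus $\Theta(\Delta L)$.

### 5.2 Estimation

Let $\mathcal P$ be the linear space of polynomial matrices of degree at most $L$ whose row $i$ is supported on $\mathrm{Pa}(i)\cup\{i\}$. Let $\mathcal A\subset\mathcal P$ be a compact set containing $A$, each of whose elements is unitriangular at $z=0$ in some ordering.

For $A'\in\mathcal P$, let $e_t=\sum_\ell A'^{[\ell]}X_{t-\ell}$ be its residual process. Let $\psi(A',\Gamma)$ be the vector of covariances $\mathrm{Cov}(e^i_t,e^j_{t-h})$ for $j\notin N(i)$ and $|h|\le M$. It is computed from the autocovariances $\Gamma$ of $X$ up to lag $M+L$.

**Proposition 3.** *Suppose Assumptions 1 and 2 and the condition of Theorem 2(a) hold. For almost every $A$ and all sufficiently large $M$, there is a constant $\kappa$ such that, for every $\hat\Gamma$, each minimizer $\hat A$ of $\|\psi(\cdot,\hat\Gamma)\|$ over $\mathcal A$ satisfies*
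$$\|\theta_{\mathrm{sus}}(\hat A)-\theta_{\mathrm{sus}}(A)\|\le\kappa\,\|\hat\Gamma-\Gamma\|.$$

For Gaussian noise, sample autocovariances from one trajectory of length $n$ have error $O_P(n^{-1/2})$. The effect is then estimated at that rate, even if $A$ itself is not identifiable. The constant $\kappa$ and the threshold for $M$ depend on the model, and the minimization is not convex.

## 6 Conclusion

In linear time series with generic noise, one maximum flow per series decides which effects an SCG identifies, for any pattern of feedback and hidden confounding. The criterion is exact for direct effects, and for sustained and pulse effects at horizons $\gamma\ge\gamma_0$. When it fails, a second model reproduces the observed process exactly. Nonlinear mechanisms, infinitely many lags, and noise of order below the range of Theorem 4 remain to be treated.

# Supplementary Material

## A Proofs of Section 3

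For a fixed candidate FTCG, the stable coefficients form an open neighborhood of $0$. Condition (M3) is automatic when $A_{ii}=1$. Otherwise, fix a nonzero entry $A_{ij}$ with $j\ne i$. The polynomial $A_{ii}$ vanishes at one of its roots only for a null set of self-loop coefficients. So Definition 2 is not vacuous.

**Proof of Proposition 1.** Choose distinct positive numbers $\alpha_{kl}$ for the ordered pairs with $l\in N(k)$. For these pairs set
$$\Omega^\circ_{kl}(z)=\eta_{kl}\exp(\alpha_{kl}z+\alpha_{lk}/z),$$
where $\eta_{kk}=1$ and $\eta_{kl}=\eta>0$ for $k\ne l$. Then $\Omega^\circ\in\mathcal W$, and it is positive definite for small $\eta$.

A linear relation among these entries with polynomial coefficients would extend analytically to $\mathbb C\setminus\{0\}$. As $z\to+\infty$, the term with the largest $\alpha_{kl}$ among those present would dominate the others. So $\Omega^\circ$ is rich.

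Functions on the circle, modulo equality almost everywhere, form a vector space over $\mathbb R(z)$. Choose $d$ linear functionals on it that are dual to the $d$ entries of $\Omega^\circ$. Applied to the entries of $\Omega+c\,\Omega^\circ$, they give a matrix $Z+cI_d$ over $\mathbb R(z)$. This matrix is singular for at most $d$ values of $c$, and the entries are independent for every other value.

The elements of $\mathcal W$ that satisfy a relation of degree at most $m$ form a closed set, by compactness of the unit sphere of coefficients. This set has empty interior by the previous paragraph. So the non-rich set is Borel and meagre. It meets every line of direction $\Omega^\circ$ in a finite set, and is therefore null in the sense of prevalence. ∎

## B Proofs of Section 4

### B.1 Proof of Theorem 1

We will use the following fact:
$$j\notin N(i),\ k\in D_i,\ l\in D_j\ \Longrightarrow\ l\notin N(k).\tag{2}$$
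Indeed, otherwise $l\in N(k)\subseteq N(i)$, so that $i\in N(l)\subseteq N(j)$, a contradiction.

**Lemma 1.** *Let $A$ and $A'$ be polynomial matrices, each unitriangular at $z=0$ in some ordering, and let $B=A'A^{-1}$. Suppose that*
$$B_{ik}B_{jl}=0\quad\text{whenever } j\notin N(i)\text{ and } l\in N(k).\tag{3}$$
*Then row $i$ of $B$ is supported on $D_i$, for every $i$.*

*Proof.* Since $\det B\ne0$, there is a permutation $\pi$ with $B_{i\pi(i)}\ne0$ for all $i$. By (3), $j\notin N(i)$ implies $\pi(j)\notin N(\pi(i))$. So $\pi$ maps the finite set of non-adjacent pairs injectively into itself. It is therefore an automorphism of the bidirected graph, and $\pi(D_i)=D_{\pi(i)}$.

Suppose $B_{ik}\neq0$. Then (3) gives $\pi(j)\notin N(k)$ for every $j\notin N(i)$. Hence $N(k)\subseteq\pi(N(i))=N(\pi(i))$. So row $i$ is supported on $D_{\pi(i)}$, and it remains to prove that $D_{\pi(i)}=D_i$.

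Let $D=D_i$. Each $m\in D$ has $D_m\subseteq D$, so row $m$ of $B$ is supported on $\pi(D)$. From $A'=BA$ we obtain
$$A'_{D,D}=B_{D,\pi(D)}\,A_{\pi(D),D}.$$
All three matrices are regular at $0$, where the left side has determinant $1$. So $A(0)_{\pi(D),D}$ is invertible. There is then a bijection $\sigma:D\to\pi(D)$ with $A(0)_{\sigma(m),m}\ne0$ for all $m\in D$.

Let $\tau(m)$ be the position of $m$ in an ordering that makes $A(0)$ lower triangular. Then $\tau(m)\le\tau(\sigma(m))$, with equality only when $\sigma(m)=m$. Therefore
$$\sum_{m\in D_i}\tau(m)\le\sum_{m\in D_{\pi(i)}}\tau(m),$$
with equality only if $D_i=D_{\pi(i)}$. Apply this to $i,\pi(i),\pi^2(i),\dots$. The sequence returns to $i$, so all the inequalities are equalities. ∎

**Proof of Theorem 1.** Put $B=A'T$. Clearly 3 implies 1.

Assume 1. The competing noise has spectral density $A'\Phi A'^*=B\Omega B^*$. For $j\notin N(i)$, condition (M4) gives
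$$\sum_k\sum_{l\in N(k)}B_{ik}(z)\,B_{jl}(1/z)\,\Omega_{kl}(z)=0.$$
By richness every coefficient vanishes, which is (3). Lemma 1 gives 2.

Assume 2, and define $\varepsilon'_t=\sum_\ell A'^{[\ell]}X_{t-\ell}$. Then $(A',\varepsilon')$ generates $X$. By (M2), $B$ is invertible and has no pole on the closed unit disc. So $\varepsilon'$ is obtained from $\varepsilon$ by an absolutely summable filter, and its spectral density is positive definite.

By 2, the process $\varepsilon'^i$ is a function of $\varepsilon^{D_i}$. Let $J\cap N(I)=\emptyset$. By (2), the set $\bigcup_{j\in J}D_j$ is disjoint from $N(\bigcup_{i\in I}D_i)$. Condition (M4) for $\varepsilon$ then makes $\varepsilon'^I$ and $\varepsilon'^J$ independent. This proves 3. ∎

### B.2 Ranks and Equivalent Models

The next lemma is a standard form of the Lindström–Gessel–Viennot lemma. We include a proof.

**Lemma 2.** *Fix a candidate FTCG. For almost all coefficients, $\operatorname{rank}T_{J,I}=\mathrm{flow}(I,J)$ for all $I,J\subseteq V$.*

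*Proof.* By Menger's theorem, some set $C$ of size $\mathrm{flow}(I,J)$ meets every path from $I$ to $J$. Let $U$ be the set of vertices that reach $J$ by a path avoiding $C$. Then $U\cap I=\emptyset$, and $U\cup C$ contains both $J$ and the parents of $U$. Since $T=A^{-1}$,
$$A_{U,U}T_{U,I}+A_{U,C}T_{C,I}=0.$$
As $A_{U,U}$ is invertible, the rows of $T_{J,I}$ lie in the row span of $T_{C,I}$. So the rank is at most $|C|$.

Conversely, take a largest system of disjoint paths, with starting set $I'$ and end set $J'$. The function $\det A\cdot\det T_{J',I'}$ is a polynomial in $z$ and the coefficients. Setting all coefficients off the paths to zero makes $T_{J',I'}$ diagonal with nonzero diagonal. So this polynomial is not identically zero. ∎

Define the space of row vectors
$$K_i=\{v\in\mathbb R(z)^V:\ v\text{ is supported on }\mathrm{Pa}(i),\ vT_{V,R_i}=0\}.$$
By Lemma 2, for almost all coefficients,
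$$Q\text{ is covered at }i\iff vT_{V,Q}=0\text{ for all }v\in K_i.\tag{4}$$
In particular, $Q$ is covered at $i$ exactly when $Q\subseteq\mathrm{cl}(i)$.

Since $i\notin R_i$, we have $a_iT_{V,R_i}=0$. Hence every row $a'_i$ that is supported on $\mathrm{Pa}(i)\cup\{i\}$ and satisfies $a'_iT_{V,R_i}=0$ has the form
$$a'_i=r_ia_i+v_i,\qquad r_i=A'_{ii}/A_{ii},\quad v_i\in K_i.\tag{5}$$

Let $\mathbf e_i$ be the $i$th standard column vector.

**Lemma 3.** *Let $w$ be a polynomial row with $wT_{V,R_i}=0$. Assume it is supported on $\mathrm{Pa}(i)$, or on $\mathrm{Pa}(i)\cup\{i\}$ if $i$ has a self-loop. If $\mathrm{Pa}(i)\ne\emptyset$, assume also that $w$ is not an $\mathbb R(z)$-multiple of $a_i$. Then, for $m\ge1$ and all small $\eta\ne0$,*
$$A'=A+\eta z^m\mathbf e_iw$$
*is the matrix of a compatible model that generates the same process.*

*Proof.* We have $A'(0)=A(0)$, and for small $\eta$ no edge disappears. This gives (M1). Condition (M2) holds by continuity.

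For (M3), suppose $\mathrm{Pa}(i)\neq\emptyset$. Some $2\times2$ minor of the rows $a_i$ and $z^mw$ is a nonzero polynomial. Any common root $z_0$ of the entries of $a'_i$ is one of its finitely many roots. Since $a_i(z_0)\ne0$, each such $z_0$ is a common root for at most one $\eta$. So (M3) holds for small $\eta\ne0$.

Condition 2 of Theorem 1 holds, and the conclusion follows. ∎

Call a candidate FTCG *short* if all its lags are $0$ or $1$ and, when self-loops are the only cycles of $\mathcal G^s$, every other edge occurs at lag $0$.

**Lemma 4.** *If $x\notin\mathrm{cl}(i)$, there is a short FTCG such that, for almost all coefficients, $K_i$ contains a polynomial row $v$ of degree at most $p$ with $(vT)_x(0)\neq0$.*

*Proof.* Let $\rho=\mathrm{flow}(R_i,\mathrm{Pa}(i))$. There are $\rho+1$ disjoint paths from $R_i\cup\{x\}$ to $\mathrm{Pa}(i)$, and one of them must start at $x$. Let $I\subseteq R_i$ be the set of the other starting points, and $J$ the set of all end points.

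Give lag $0$ to the edges of these paths and lag $1$ to all other edges. If self-loops are the only cycles, give lag $0$ to all edges except self-loops instead. In both cases the FTCG is acyclic and short. Setting the coefficients off the paths to zero shows that $\det T(0)_{J,I\cup\{x\}}$ is a nonzero polynomial in the coefficients.

Define a row $v$ supported on $J$ by requiring, for every column $u$,
$$vu=\det A\cdot\det\,[\,T_{J,I}\ \ u_J\,].$$
By Jacobi's complementary minor identity, the entries of $v$ are minors of $A$ up to sign. They are thus polynomials of degree at most $p$. Since $\operatorname{rank}T_{\mathrm{Pa}(i),R_i}=\rho$, we have $vT_{V,R_i}=0$. Finally, $(vT)_x(0)=\pm\det T(0)_{J,I\cup\{x\}}$, which is nonzero for almost all coefficients. ∎

### B.3 Proof of Theorem 2 and Corollary 1

All parents of vertices in $S$ lie in $S\cup Q$. Since $T=A^{-1}$, it follows that $T_{S,Q}=E\,T_{Q,Q}$. Let $A'$ be any polynomial matrix that is unitriangular at $0$ in some ordering, with row $i$ supported on $\mathrm{Pa}(i)\cup\{i\}$, and define $E'$ from it as in (1). Then
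$$A'_{S,V}T_{V,Q}=A'_{S,S}\,(E-E')\,T_{Q,Q}.\tag{6}$$
The matrices $A'_{S,S}$ and $T_{Q,Q}$ are invertible at $z=0$.

**Sufficiency in (a).** Let $A'$ be the matrix of a compatible model with the same autocovariances. By Theorem 1, its rows have the form (5). For $i\in S$, we have $a_iT_{V,Q}=0$ because $i\notin Q$, and $v_iT_{V,Q}=0$ by (4). So the left side of (6) vanishes, and $E'=E$.

**Sufficiency in (b).** We first show that $r_x=1$ for each $x\in Q$. If $x$ has no self-loop, then $A'_{xx}=A_{xx}=1$. If it has one, the flow condition and Lemma 2 give $K_x=\{0\}$, so $a'_x=r_xa_x$. By (M3), both rows have coprime entries, so $r_x$ is constant. Its value at $0$ is $1$.

Let $U=\mathrm{Anc}(y)$. By (4) and (5), $a'_iT_{V,Q}=a_iT_{V,Q}$ for all $i\in U$. Since $U$ contains the parents of its vertices, $T_{U,Q}$ and $T'_{U,Q}$ solve the same linear system with invertible matrix $A'_{U,U}$. They are therefore equal, and (1) gives $\theta'_{\mathrm{pul}}=\theta_{\mathrm{pul}}$.

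**Necessity.** Let $U=S$ in case (a) and $U=\mathrm{Anc}(y)$ in case (b). We find $i\in U$, a short FTCG, and a row $w$ as in Lemma 3, such that $wT_{V,Q}$ is nonzero at $z=0$. The condition can fail in three ways, of which only the first concerns (a).

1. *$Q$ is not covered at some $i\in U$.* Choose $x\in Q\setminus\mathrm{cl}(i)$, and take $w=v$ from Lemma 4. It is not a multiple of $a_i$, since it is nonzero and its $i$th entry is zero.
2. *Some $x\in Q$ has a self-loop and no other parent.* Take $i=x$, any short FTCG, and $w=a_x$. Then $(wT)_x=1$.
3. *Some $x\in Q$ has a self-loop and $\mathrm{flow}(R_x,\mathrm{Pa}(x))<|\mathrm{Pa}(x)|$.* Then $\mathrm{Pa}(x)$ is not covered at $x$, so some series lies outside $\mathrm{cl}(x)$. Lemma 4 gives a nonzero polynomial $v\in K_x$. Take $i=x$ and $w=a_x+zv$. This row is not a multiple of $a_x$, and $(wT)_x(0)=1$.

Let $g=(A_{U,U}^{-1})_{yi}$. Its coefficient of $z^h$ is the sum of the weights of the walks from $i$ to $y$ within $U$ that have total lag $h$. There is a path from $i$ to $y$ within $U$. In a short FTCG it can be realized with total lag at most $\gamma_0-1$. Hence, for almost all coefficients, $g$ vanishes at $0$ to some order $s\le\gamma_0-1$.

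Apply Lemma 3 with $m=\gamma-s\ge1$. In case (a), equation (6) and the Sherman–Morrison formula give
$$(E-E')_{y,Q}\,T_{Q,Q}=\frac{\eta z^m\,g\;wT_{V,Q}}{1+\eta z^m\,w_SA_{S,S}^{-1}\mathbf e_i}.$$
In case (b) we have $g=T_{yi}$, and the same formula gives
$$(T-T')_{y,Q}=\frac{\eta z^m\,g\;wT_{V,Q}}{1+\eta z^m\,wT\mathbf e_i}.$$
Both right sides vanish at $0$ to order exactly $\gamma$. Since $T_{Q,Q}(0)$ is invertible and $T'(0)=T(0)$, formula (1) shows that the effect changes. By Lemma 3, the process is unchanged. ∎

The two models just constructed have lags at most $\gamma+p+1$. We use this in Appendix C.

**Proof of Corollary 1.** By (5), $A'_{ij}/A'_{ii}=A_{ij}/A_{ii}+(v_i)_j/A'_{ii}$. So the direct effect is identified if every $v\in K_i$ has $v_j=0$. If some $v\in K_i$ has $v_j\ne0$, clearing denominators and applying Lemma 3 changes the direct effect.

All $v\in K_i$ vanish at $j$ exactly when deleting row $j$ lowers the rank of $T_{\mathrm{Pa}(i),R_i}$. Lemma 2 turns this into the stated condition. ∎

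### B.4 Proofs of Section 4.2

**Proof of Theorem 3.** Adding $x$ to $R_i$ adds an arc from the source to the entry copy of $x$. This increases the maximum flow exactly when that copy reaches the sink in the residual network. So Algorithm 1 returns $\mathrm{cl}(i)$.

Computing $R_i$ takes linear time. The flow and the final search take at most $|\mathrm{Pa}(i)|+2$ graph searches. Summing over $i$ gives $O(|\mathcal G^s|^2)$.

The equivalence with $Q\subseteq\mathrm{cl}(i)$ was noted after (4). A query requires one search, to find $S$ or $\mathrm{Anc}(y)$, and at most $p|Q|$ membership tests. ∎

**Proof of Proposition 2.** Given a loopless digraph and distinct vertices $x,i,y$, it is NP-complete to decide whether a simple directed path leads from $x$ to $y$ through $i$ (Fortune et al., 1980). We may assume that $x$ is an ancestor of $y$.

Add a bidirected edge between $i$ and every other vertex. Then $R_i=\emptyset$, and $R_k=V\setminus\{k\}$ for $k\ne i$. By Theorem 1 and the absence of self-loops, a model with the same autocovariances has $a'_k=a_k$ for all $k\neq i$, while row $i$ is unconstrained by the data.

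For $Q=\{x\}$ and $\gamma=0$, the effect is a sum over instantaneous paths from $x$ to $y$. These are simple paths of the digraph. If no simple path from $x$ to $y$ passes through $i$, the effect does not involve row $i$, so it is identifiable.

If such a path exists, give its edges lag $0$ and all other edges lag $1$. The effect is the product of the coefficients on this path. A small change to the coefficient of the edge entering $i$ changes the effect. By Theorem 1, it gives a compatible model generating the same process. ∎

## C Proofs of Section 5

### C.1 Proof of Theorem 4

**(a)** Richness was used in Theorem 1 only to obtain (3). Fix $A$ and a pair with $j\notin N(i)$. Consider pairs $(u,u')$ of polynomial rows of degree at most $L$, supported on $\mathrm{Pa}(i)\cup\{i\}$ and $\mathrm{Pa}(j)\cup\{j\}$ respectively. They form a real vector space of dimension at most $2(\Delta+1)(L+1)\le q$.

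Put $b=uT$ and $b'=u'T$. Call the pair *bad* if $b_kb'_l\ne0$ for some $k$ and some $l\in N(k)$. We claim that for a bad pair, the real linear map $\Omega\mapsto b\,\Omega\,b'^*$ on $\mathcal W_q$ has rank at least $q+1$.

- Suppose $b_kb'_k\ne0$ for some $k$. The map is injective on the matrices whose only nonzero entry is $\Omega_{kk}$. These form a space of dimension $q+1$.
- Otherwise $b$ and $b'$ have disjoint supports. Choose $l\in N(k)$ with $b_kb'_l\ne0$, so that $b_l=0$. On the matrices whose only nonzero entries are $\Omega_{kl}$ and $\Omega_{lk}$, the map equals $b_k(z)\,\Omega_{kl}(z)\,b'_l(1/z)$. It is injective on this space of dimension $2q+1$.

The set of triples $(u,u',\Omega)$ with $(u,u')$ bad and $b\,\Omega\,b'^*=0$ is semialgebraic. The dimension of a semialgebraic set is at most the dimension of its projection plus the largest dimension of a fiber, and projection does not increase dimension (Bochnak et al., 1998). The projection of our set to $\mathcal W_q$ therefore has dimension at most
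$$q+\dim\mathcal W_q-(q+1)<\dim\mathcal W_q,$$
so it is Lebesgue null.

Outside the union of these finitely many null sets, every competing model with lags at most $L$ satisfies (3). Theorem 1 and the sufficiency part of Theorem 2 follow as before. The necessity proof holds for every noise, and it uses lags at most $\gamma+p+1\le L$.

**(b)** Take series $x_1,\dots,x_\Delta,y,o$, with directed edges $x_r\to y$ for all $r$. Put a bidirected edge on every pair except $\{y,o\}$. Let $Q=\{x_1,\dots,x_\Delta\}$. Then $S=\{y\}$ and $R_y\supseteq Q=\mathrm{Pa}(y)$, so the condition of Theorem 2(a) holds.

For $\Omega\in\mathcal W_q$, consider the equation
$$\sum_r v_r(z)\,\Omega_{x_r,o}(z)=0$$
in polynomials $v_r$ of degree at most $L$. It imposes at most $2q+L+1$ linear conditions on $\Delta(L+1)$ unknowns. By hypothesis there are more unknowns than conditions, so it has a nonzero solution.

Add $\eta v_r$ to $A_{y,x_r}$, with $\eta\neq0$ small. Conditions (M1)–(M3) are preserved. Since $X^{x_r}=\varepsilon^{x_r}$, the new residual of $y$ is uncorrelated with $\varepsilon^o$ at all lags. By Gaussianity the two are independent, and this is the only independence that (M4) requires. The new model generates the same process, and its sustained effect is different for every $\gamma\ge L$. ∎

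### C.2 Proof of Proposition 3

Write $\psi(A')=\psi(A',\Gamma)$. Let $\Lambda$ be the real linear map $A'\mapsto(a'_iT_{V,R_i})_{i\in V}$ on $\mathcal P$, and fix a norm on its finite-dimensional range.

Each residual covariance is a polynomial in the coefficients of $A'$. By Hilbert's basis theorem, for large $M$ the components of $\psi$ generate the ideal of these polynomials over all lags $h$. Fix such an $M$. By (2), $\psi$ vanishes on $\ker\Lambda$. By richness and Lemma 1, every zero of $\psi$ in $\mathcal A$ lies in $\ker\Lambda$.

**Step 1: if $A^\circ\in\mathcal A\cap\ker\Lambda$ and $D\psi(A^\circ)U=0$, then $U\in\ker\Lambda$.** By the choice of $M$, the derivative in direction $U$ vanishes at all lags. Put $B=A^\circ T$ and $C=UT$. Then $(C\Omega B^*+B\Omega C^*)_{ij}=0$ for $j\notin N(i)$. By richness,
$$C_{ik}(z)B_{jl}(1/z)+B_{ik}(z)C_{jl}(1/z)=0\qquad\text{for } j\notin N(i),\ l\in N(k).$$

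Take $k\in R_i$, so that $B_{ik}=0$, and choose $l\in N(k)\setminus N(i)$. By (2), the rows of $B$ indexed by $V\setminus N(i)$ are supported on $V\setminus N(i)$. Since $B$ is invertible, so is this diagonal block. Hence $B_{jl}\ne0$ for some $j\notin N(i)$, and therefore $C_{ik}=0$. Thus $\Lambda U=0$.

**Step 2: $\|\Lambda A'\|\le\kappa_1\|\psi(A')\|$ on $\mathcal A$, for some constant $\kappa_1$.** Otherwise, by compactness, there are $A_n\to A^\circ$ in $\mathcal A$ with $\Lambda A_n\neq0$ and $\|\psi(A_n)\|/\|\Lambda A_n\|\to0$. Then $\psi(A^\circ)=0$, so $A^\circ\in\ker\Lambda$.

Write $A_n=P_n+t_nU_n$, where $P_n\in\ker\Lambda$, $t_n>0$, and $U_n$ is a unit vector orthogonal to $\ker\Lambda$. Then $t_n\to0$, and $t_n$ is comparable to $\|\Lambda A_n\|$. Along a subsequence, $U_n\to U$. Since $\psi$ is quadratic and $\psi(P_n)=0$,
$$\psi(A_n)/t_n\to D\psi(A^\circ)U.$$
This limit is zero, so $U\in\ker\Lambda$ by Step 1. But $U$ is a unit vector orthogonal to $\ker\Lambda$, a contradiction.

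**Step 3: conclusion.** By (4) and (5), the linear map $A'\mapsto A'_{S,V}T_{V,Q}$ vanishes on $\ker\Lambda$. Its coefficients up to order $\gamma$ are therefore bounded by a constant times $\|\Lambda A'\|$. Since $\mathcal A$ is compact and $\det A'_{S,S}(0)=1$ on $\mathcal A$, equation (6) gives
$$\|\theta_{\mathrm{sus}}(A')-\theta_{\mathrm{sus}}(A)\|\le\kappa_2\|\Lambda A'\|\qquad(A'\in\mathcal A).$$

Finally, $\psi$ is linear in the autocovariances, so $\|\psi(A',\hat\Gamma)-\psi(A')\|\le\kappa_3\|\hat\Gamma-\Gamma\|$ on $\mathcal A$. Since $\hat A$ is a minimizer and $\psi(A)=0$, we get $\|\psi(\hat A)\|\le2\kappa_3\|\hat\Gamma-\Gamma\|$. Combining the three bounds proves the claim with $\kappa=2\kappa_1\kappa_2\kappa_3$. ∎
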